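# On the Price of Small Memory for Nested Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Huang and Liu introduced $\ell$-nested collision finding as a short-output problem whose optimal query complexity requires exponential memory. We prove that every quantum algorithm solving it with $S$ qubits and $T$ queries satisfies
$$S^{2\ell/3}\,T=\widetilde\Omega\big(N^{1/(\ell+1)}N_0^{1/3}\big).$$
The right-hand side is the product of the query complexities of the inner $\ell$-sum problem and the outer collision problem. For polylogarithmic $S$, the earlier bounds were $N^{1/(2\ell+2)}N_0^{1/4}$ and $N_0^{2/5}$. The main step shows that the number of zero-sum tuples recorded by the outer oracle grows linearly with time, where the earlier bound was quadratic. Classically we prove $S^{\ell-1}T=\Omega(N^{1/\ell}N_0^{1/2})$, which is tight up to logarithms for $\ell=2$ and polylogarithmic memory.

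## 1 Introduction

Can an algorithm with little memory share work between many instances of one task? When every answer must be written down, time segmentation often shows that it cannot [BC82, KŠW07, Din20, HM23]. A problem with a short output offers no list of answers to count.

Hao, Huang and Liu [HHL26] overcame this by letting a second random oracle record the instances that have been solved. Their quantum bound charges only the square root of the cost of an inner instance, and it charges the outer problem less than its query complexity. This leaves the following question.

> *Must a small-memory quantum algorithm pay the product of the inner and outer query complexities?*

We show that it must.

### 1.1 Our results

Fix $\ell\ge2$ and a target $\sigma\in\mathbb Z_N$. The input consists of independent uniformly random functions $H:[M]\to\mathbb Z_N$ and $G:[M]^\ell\to[N_0]$. A *tuple* is an increasing sequence $i=(x_1,\dots,x_\ell)$, which we also view as a set. It is *marked* if $\sum_{x\in i}H(x)=\sigma$. In **$\ell$-Nested Collision Finding** one must output distinct marked tuples $a,b$ with $G(a)=G(b)$.

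Put $\lambda=\log_2(MN)$. We assume $T\ge1$ and $S\ge\lambda$, since the memory holds a query to $H$. Tildes hide powers of $\lambda$.

#### Quantum algorithms pay the product.

**Theorem 1.1 (Main quantum theorem).** *A quantum algorithm with $S$ qubits and $T$ queries solves $\ell$-Nested Collision Finding with probability*
$$O\!\left(\frac{\lambda^{2\ell+1}S^{2\ell}}{N_0}\Big(1+\frac{T}{N^{1/(\ell+1)}}\Big)^3\right).$$
*Constant success probability requires $S^{2\ell/3}T=\widetilde\Omega\big(N^{1/(\ell+1)}N_0^{1/3}\big)$.*

Finding one marked tuple takes $\Theta(N^{1/(\ell+1)})$ queries [Amb07, BŠ13]. Finding a collision in $G$ takes $\Theta(N_0^{1/3})$ queries [BHT98, AS04, Zha19].

Two time-space bounds were previously known. The second is the recent result of Ding, Dong, Liu, Wu, Yang and Zhandry [DDL+26] for ordinary collisions, applied to $G$.

| Source | Lower bound on $T$ | $\ell=4$, $N_0=N$, polylogarithmic $S$ |
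|---|---|---|
| [HHL26] | $N^{1/(2\ell+2)}N_0^{1/4}/S^{(\ell+1)/2}$ | $N^{0.35}$ |
| [DDL+26] | $(N_0/S)^{2/5}$ | $N^{0.4}$ |
| Theorem 1.1 | $N^{1/(\ell+1)}N_0^{1/3}/S^{2\ell/3}$ | $N^{8/15}\approx N^{0.533}$ |

Our bound is at least the $4/3$ power of the first row, and it needs no upper limit on $S$. The separations of [HHL26] concern $N_0\le N^{3/(\ell-1)}$ and $S\le N^{1/((\ell+1)(2\ell+1))}$. Throughout that range we also beat the second row by a polynomial factor.

For small $S$ and $N_0<N^{6/(\ell+1)}$ our bound exceeds $N_0^{1/2}$. No result about ordinary collisions could give this.

**Theorem 1.2 (Separation between bounded and unbounded quantum memory).** *Let $N_0=\Theta(N^{3/(\ell-1)})$, let $M$ be a sufficiently large polynomial in $N$, and put $Q=N^{1/(\ell-1)}$. With unbounded memory, $O(Q)$ queries suffice. With polylogarithmic memory, $\widetilde\Omega(Q^{2\ell/(\ell+1)})$ queries are necessary.*

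The upper bound is the $O\big((N^2N_0)^{1/(2\ell+1)}\big)$-query algorithm of [HHL26], valid for $N^{1/\ell}\le N_0\le O(N^{3/(\ell-1)})$. The lower bound is Theorem 1.1. The exponent tends to $2$ as $\ell$ grows, whereas both earlier bounds give exponents below $5/4$.

The main ingredient concerns the *capacity* of an algorithm. This is the expected number of marked tuples in the compressed database of $G$. The bound in [HHL26] is $\widetilde O(S^{2\ell+2}T^2/N^{2/(\ell+1)})$.

**Theorem 1.3 (Linear growth of capacity).** *A quantum algorithm with $S$ qubits and $T$ queries has capacity $O\big(\lambda^{\ell+1}S^\ell\,T/N^{1/(\ell+1)}\big)$.*

This also strengthens a result of Gao, Ji and Xie [GJX26]. They take $\ell\ge4$, $N$ a power of two, $M=\lfloor N^{1/(\ell-1)}\rfloor$, $N_0=2$ and $\sigma=0$, and ask for the parity of $G$ over all marked tuples. They prove that constant advantage forces capacity $\Omega(M)$, and deduce $S^{\ell+1}T=\Omega(M^{3/2-2/(\ell+1)})$. Their capacity lower bound and Theorem 1.3 together give the following.

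**Corollary 1.4.** *Computing this parity with constant advantage requires $S^\ell T=\widetilde\Omega(M^{2-2/(\ell+1)})$.*

#### Classical algorithms pay the product.

**Theorem 1.5 (Main classical theorem).** *A classical algorithm with $S$ bits and $T$ queries that solves $\ell$-Nested Collision Finding with constant probability satisfies $S^{\ell-1}T=\Omega(N^{1/\ell}N_0^{1/2})$.*

**Theorem 1.6 (Tightness for $\ell=2$).** *If $M\ge CNN_0\log N_0$ for a sufficiently large constant $C$, then $O(\lambda)$ bits and $O(\sqrt{NN_0}\log N_0)$ classical queries suffice for $\ell=2$.*

For $\ell=2$, $N_0=N^2$ and polylogarithmic memory, the classical complexity is therefore $\widetilde\Theta(N^{3/2})$. The lower bound in [HHL26] was $N^{5/4}$.

### 1.2 Discussions and open questions

**The exact quantum tradeoff.** We do not show that Theorem 1.1 is tight. For $\ell=2$ and polylogarithmic memory we expect the answer to be $\widetilde\Theta(\sqrt{NN_0})$. Already for constant $N$, this is the open problem of Aaronson [Aar21] on ordinary collisions.

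**Very large outer ranges.** When $N_0>N^{15/(\ell+1)}$, the bound of [DDL+26] remains stronger than ours. It is also stronger for large $S$. A natural next target is $N^{1/(\ell+1)}N_0^{2/5}/\mathrm{poly}(S)$, which we have not proved.

### 1.3 Related work

We keep the framework of [HHL26]: segmentation, the capacity, and an induction on the tuple size. The compressed oracle is due to Zhandry [Zha19]. We remove advice by a trace-moment argument, as [DDL+26] do. It plays the role of the presampling method of [Liu23] used in [HHL26].

The progress measure in Section 8.2 follows Ambainis, Kokainis and Vihrovs [AKV26]. Its product rule and its relation to the success probability appear in [DDL+26].

The derivative estimate in Section 7 is the defect-operator argument behind the Schwarz–Pick inequality for contractions. Absorbing queries also occur in the bomb model of Lin and Lin [LL16].

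Theorem 1.5 is a modest refinement. It uses a birthday estimate already noted in a footnote of [HHL26], and it is close in spirit to [Din20].

## 2 Technical overview

### Why segments gave a quadratic bound.

Cut the computation into $L$ segments of about $N^{1/(\ell+1)}$ queries. Each segment records few marked tuples. Adding amplitudes over the segments bounds the capacity by about $L^2$.

No argument using only the sizes of the databases can do better. For $g\in\{\pm1\}^n$, the phase $\exp(\mathrm i\sum_jg_j/\sqrt n)$ records about one entry, with Poisson tails. Its $L$-th power records about $L^2$ entries when $L\ll\sqrt n$. We therefore have to use the way a segment makes its queries.

### Marked tuples have little influence on a segment (step 1).

Change what a segment does when it queries one marked tuple $i$. We show that the squared effects, summed over $i$, are $\widetilde O(S^\ell)$. This holds for every incoming state and for any change fixed in advance. In particular, the change may absorb part of the state.

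### Absorption gives linear growth (step 2).

The increase in capacity is a sum of terms $\langle\psi',(I-U'^\dagger U)\psi\rangle$. Here $U$ and $U'$ are the segment run on two oracles that differ at $i$.

Multiply the amplitude of every query to $i$ by $z\in[0,1]$. At $z=0$ the two oracles behave identically. The derivative in $z$ is at most $1/(1-z^2)$ times an absorption *probability*, and step 1 bounds the sum of these probabilities. Integrating over $z$ costs only a logarithm. Each segment thus adds $\widetilde O(S^\ell)$ to the capacity.

### Finding a collision segment by segment (step 3).

We measure the response of the state to planting the same value at two marked tuples. By steps 1 and 2, a segment adds $\widetilde O(S^\ell\sqrt L)$ to the norm of this response. Success requires norm about $\sqrt{N_0}$, so $L^3S^{2\ell}=\widetilde\Omega(N_0)$.

## 3 Preliminaries

Put $\nu=N^{1/(\ell+1)}$ and $m=\lceil\nu\rceil$. The symbol $\lesssim$ hides constants depending only on $\ell$. Let $\mathbb 1_i(H)$ indicate that $i$ is marked. There are at most $M^\ell$ tuples. By averaging, we may fix the values of $G$ on sequences that are not increasing.

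We write $|\cdot|$ for the Euclidean norm. For a vector-valued function $u$ of $H$, put $\|u\|^2=\mathbb E_H|u(H)|^2$.

Let $E_x$ average over $H(x)$, and let $Q_x=1-E_x$ and $Q_I=\prod_{x\in I}Q_x$. These are commuting orthogonal projections. They commute with linear maps that do not depend on $H$.

The components $u_A=Q_A\prod_{x\notin A}E_x\,u$ are orthogonal and sum to $u$. We say that $u$ has *degree* at most $d$ if $u_A=0$ whenever $|A|>d$. In that case
$$\sum_{|I|=j}\|Q_Iu\|^2=\sum_A\binom{|A|}{j}\|u_A\|^2\le d^j\|u\|^2.\tag{1}$$

If $x\in i$, then $\|\mathbb 1_iE_xu\|^2=\|E_xu\|^2/N$, because exactly one value of $H(x)$ marks $i$. For $I\subseteq i$, the operator $1-Q_I$ is the sum over $x\in I$ of the mutually orthogonal projections $E_x\prod_{x'\in I,\,x'<x}Q_{x'}$. Cauchy–Schwarz gives
$$\|\mathbb 1_i(1-Q_I)u\|\le\sqrt{\ell/N}\,\|u\|.\tag{2}$$

## 4 Compressed oracle and the model of computation

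**Algorithms.** A query has orthogonal address projectors: $P_x$ for points, $P_i$ for tuples, and one dummy address. On their ranges it applies a unitary $w(H(x))$, a unitary $w(G(i))$, and the identity, respectively. This covers the usual standard and phase oracles. Between queries, the algorithm applies arbitrary channels to its $S$ qubits. The output is read from the final memory.

Dilate the channels and cut the computation into $L=\lceil T/m\rceil$ *segments* of at most $m$ queries. Segment $j$ is an isometry $U_j(H,G)$ from the memory to the memory tensored with a fresh environment. The states are $\psi_j=U_j\psi_{j-1}$, where $\psi_0$ is constant. We use the space bound only at the cuts.

Let $G^{i\to y}$ be $G$ with its value at $i$ replaced by $y$. For uniform $y\in[N_0]$, the capacity of a state is
$$\mathsf K(\psi)=\tfrac12\,\mathbb E_{H,G,y}\sum_i\mathbb 1_i\,\big|\psi(H,G^{i\to y})-\psi(H,G)\big|^2.$$
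For each $i$, half the mean squared difference is the squared norm of the part of $\psi$ centered in $G(i)$. That is the weight on databases containing $i$, so this agrees with the definition in Section 1.1.

**Programs.** A *step* is an operator-valued function of $H$ of the form
$$O=A\sum_\alpha P_\alpha O_\alpha(H)P_\alpha .$$
Here $A$ is a fixed contraction, possibly between different spaces. The $P_\alpha$ are fixed orthogonal projectors summing to the identity. Each *block* $O_\alpha(H)$ is a contraction that depends only on the values of $H$ on a set $s(\alpha)$ of size at most $\ell$.

A step raises the degree by at most $\ell$. Fixed contractions and multiplication by $\mathbb 1_i$ are steps.

A *program* of length $n$ is a product of steps $V=O_n\cdots O_1$. We put $V_{>s}=O_n\cdots O_{s+1}$. The adjoint of $V$ is a program of length $n+1$. For fixed $G$, a segment is a program of length at most $m+1$.

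**Modifications.** Suppose that each step $O_t$ has among its projectors a family $P_{t,i}$ indexed by tuples, whose blocks $O_{t,i}$ do not depend on $H$. We call these *ports*, and some of them may be zero. A *modification* is a choice of further contractions $O'_{t,i}$, also independent of $H$.

For a set $J$ of tuples, the program $V^J$ uses $O'_{t,i}$ in place of $O_{t,i}$ whenever $i\in J$ and $i$ is marked. The new block depends only on $H$ restricted to $i$, so $V^J$ is indeed a program. We abbreviate $V^{\{i\}}$ and $V^{\{a,b\}}$ by $V^i$ and $V^{ab}$.

For $i\notin J$, the difference $\Lambda_{t,i}=O_t^{J\cup\{i\}}-O_t^J$ does not depend on $J$. It has norm at most $2$, and $\Lambda_{t,i}=\Lambda_{t,i}\mathbb 1_iP_{t,i}$.

**The compressed oracle for $H$.** On one coordinate, define the isometry
$$\mathcal J:L^2(\mathbb Z_N)\to\mathbb C\oplus L^2(\mathbb Z_N),\qquad \mathcal Jf=(\mathbb Ef,\ f-\mathbb Ef).$$
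Applying it to every coordinate turns $u$ into a function $\widetilde u$ on *databases* $D:[M]\to\mathbb Z_N\cup\{\bot\}$. On databases with support $A$, this function is $u_A$. The operators $E_x$ and $Q_x$ become the indicators of $D(x)=\bot$ and $D(x)\ne\bot$.

Let $n_j^D(s)$ count the $j$-subsets of the support of $D$ whose values sum to $s$. For fixed $i$, the vectors $\mathbb 1_iu_A$ with $A\supseteq i$ are orthogonal. Hence
$$\mathcal C(u):=\sum_i\|\mathbb 1_iQ_iu\|^2=\big\|\,n_\ell^{D}(\sigma)^{1/2}\,\widetilde u\,\big\|^2.\tag{3}$$

## 5 The time bound for recording many tuples with the same sum

Set $k=C_0S\lambda$ and $q=\lfloor k\nu/(56\ell)\rfloor$, where $C_0$ is sufficiently large in terms of $\ell$.

We say that $u$ has *type* $(n,W)$ if $u=\sum_\gamma c_\gamma u_\gamma$ with $\sum_\gamma|c_\gamma|\le W$, where each $u_\gamma$ is obtained from a constant unit vector by at most $n$ steps and any number of projections $E_x,Q_x$. Such a $u$ has degree at most $\ell n$. We call $u$ *tame* if it has type $(q,e^{k/4})$.

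**Lemma 5.1.** *Let $w$ be a contraction-valued function on $\mathbb Z_N$, and put $\widetilde w=\mathcal Jw\mathcal J^\dagger$. Let $g:\mathbb Z_N\to[1,\infty)$, and put $\widetilde g=1\oplus g$. Then, for every $v$,*
$$\|\widetilde g\,\widetilde w\,v\|\le(1+7\|g-1\|_2)\,\|\widetilde g\,v\|.$$

*Proof.* For $v=(c,f)$, put $h=\mathcal J^\dagger v=c+f-\mathbb Ef$. Then $\widetilde wv=(0,wf)+Rv$, where
$$Rv=\big(\mathbb E[wh],\ w(c-\mathbb Ef)-\mathbb E[wh]\big).$$
The second component of $Rv$ is pointwise at most $3\|v\|$ in norm. Therefore $\|(\widetilde g-1)R\|\le3\|g-1\|_2$.

Next, $(\widetilde g-1)v=(0,f')$ with $\|f'\|_1\le\|g-1\|_2\|v\|$. The two components of $R(0,f')$ are bounded pointwise by $2\|f'\|_1$ and $3\|f'\|_1$. Therefore $\|R(\widetilde g-1)\|\le4\|g-1\|_2$.

Since $\widetilde g$ commutes with $v\mapsto(0,wf)$, we get $\|[\widetilde g,\widetilde w]\|\le7\|g-1\|_2$. The claim follows because $\widetilde w$ is a contraction and $\widetilde g\ge1$. ∎

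**Lemma 5.2.** *Every tame $u$ satisfies $\mathcal C(u)^{1/2}\le k^{\ell/2}\|u\|+e^{-k/8}$.*

*Proof.* Call $D$ *good* if $n_j^D(s)\le k^j$ for all $0\le j\le\ell$ and all $s$. Deleting an entry preserves goodness.

Consider one summand $u_\gamma$. A step can be carried out by loading the at most $\ell$ relevant values of $H$, applying a fixed contraction, and unloading them. So $u_\gamma$ is produced by at most $2\ell q\le k\nu/28$ *queries*, meaning steps with $|s(\alpha)|\le1$. They are interleaved with fixed contractions and the projections $E_x,Q_x$.

Run this computation on databases, and project onto good databases after each query. All databases that occur have at most $k\nu$ entries.

Fix $1\le j\le\ell$ and $s$, and put $\varphi(D)=n_j^D(s)/k^{j-1}$. Suppose that $D$ is good and $D(x)=\bot$. Inserting the value $y$ at $x$ raises $\varphi$ by
$$\delta(y)=n_{j-1}^D(s-y)/k^{j-1}\in[0,1].$$
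Moreover,
$$\mathbb E_y\,\delta(y)^2\le\mathbb E_y\,\delta(y)\le\frac{(k\nu)^{j-1}}{Nk^{j-1}}\le\nu^{-2}.$$

Apply Lemma 5.1 with $g=e^\delta\le1+2\delta$, separately for each $\alpha$ and each setting of the database away from the queried point. It shows that a query multiplies $\|e^\varphi v\|$ by at most $1+14/\nu$ when $v$ is supported on good databases. The other operations do not increase this norm. It therefore stays below $e^{k/2}$.

A database that is not good has $\varphi>k$ for one of the $\ell N$ pairs $(j,s)$. Thus each projection removes norm at most $\ell Ne^{-k/2}$. It follows that $\widetilde u_\gamma$ has norm at most $\ell kN^2e^{-k/2}$ outside the good databases.

Summing over $\gamma$ and using (3),
$$\mathcal C(u)^{1/2}\le k^{\ell/2}\|u\|+M^{\ell/2}e^{k/4}\,\ell kN^2e^{-k/2}.$$
The last term is at most $e^{-k/8}$ for large $C_0$. ∎

## 6 The influence of marked tuples on a segment with advice

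We first bound how quickly a marked tuple can enter or leave the database.

**Lemma 6.1.** *For a step $O$ and a vector $u$ of degree at most $d$, where $d\ge1$,*
$$\sum_i\|\mathbb 1_i[Q_i,O]u\|^2\lesssim\frac{d^{\ell-1}}N\|u\|^2.$$

*Proof.* By orthogonality of the $P_\alpha$, it suffices to treat one block $O_\alpha$ and the vector $v=P_\alpha u$. Put $I=i\cap s(\alpha)$ and $I'=i\setminus s(\alpha)$. The commutator vanishes if $I$ is empty. Otherwise $|I'|\le\ell-1$, and
$$[Q_i,O_\alpha]=\big(O_\alpha(1-Q_I)-(1-Q_I)O_\alpha\big)Q_{I'}.$$
By (2), $\|\mathbb 1_i[Q_i,O_\alpha]v\|^2\le(4\ell/N)\|Q_{I'}v\|^2$. Each $I'$ arises from at most $2^\ell$ tuples, so (1) finishes the proof. ∎

**Lemma 6.2.** *Let $V$ be a program of length $n$ with a modification, and let $d\ge\deg u+\ell n$. Then*
$$\Big(\sum_i\|(V^i-V)u\|^2\Big)^{1/2}\le2\,\mathcal C(u)^{1/2}+O\big(n\sqrt{d^{\ell-1}/N}\big)\|u\|.$$

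*Proof.* Put $u_t=O_t\cdots O_1u$ and $u_{-1}=u_0=u$. Define
$$F_{0,i}=\mathbb 1_iQ_i,\qquad F_{s,i}=\mathbb 1_i[Q_i,O_s]\quad(s\ge1).$$
Since $\mathbb 1_i$ commutes with every step, induction on $t$ gives
$$\mathbb 1_iQ_iu_t=\sum_{s=0}^tO_t\cdots O_{s+1}F_{s,i}u_{s-1}.$$

Start from the telescoping identity $(V^i-V)u=\sum_tV^i_{>t}\Lambda_{t,i}u_{t-1}$. Split $u_{t-1}$ into $Q_iu_{t-1}$ and $(1-Q_i)u_{t-1}$, and substitute the last display into the first part. Summing over $t$ for each fixed $s$ gives
$$(V^i-V)u=\sum_{s=0}^n(V^i_{>s}-V_{>s})F_{s,i}u_{s-1}+\sum_{s=1}^nV^i_{>s}\Lambda_{s,i}(1-Q_i)u_{s-1}.\tag{4}$$

Take the $\ell_2$ norm over $i$. The term $s=0$ contributes at most $2\,\mathcal C(u)^{1/2}$. Lemma 6.1 handles the other terms of the first sum. For the second sum, (2) gives
$$\sum_i\|\Lambda_{s,i}(1-Q_i)v\|^2\le\frac{4\ell}N\sum_i\|P_{s,i}v\|^2\le\frac{4\ell}N\|v\|^2.\tag{5}$$
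This proves the lemma. ∎

We record two special cases. If $u$ is a constant unit vector, then $\mathcal C(u)=0$ and
$$\sum_i\|(V^i-V)u\|^2\lesssim n^{\ell+1}/N.\tag{6}$$
If $u$ is tame and $n\le3m$, we may take $d=k\nu$. Then $\sqrt{d^{\ell-1}/N}=k^{(\ell-1)/2}/\nu$, and Lemma 5.2 gives
$$\Big(\sum_i\|(V^i-V)u\|^2\Big)^{1/2}\lesssim k^{\ell/2}\|u\|+e^{-k/8}.\tag{7}$$

For $a\ne b$, write $\Delta_{ab}V=V^{ab}-V^a-V^b+V$.

**Lemma 6.3.** *If $n\le3m$ and $u$ has type $(q/2,e^{k/8})$, then*
$$\Big(\sum_{a\ne b}\|(\Delta_{ab}V)u\|^2\Big)^{1/2}\lesssim k^\ell\|u\|+1.$$

*Proof.* Apply (4) with $i=a$, once to the program $V^b$ and once to $V$, and subtract. The result is a signed sum of $3n+2$ expressions
$$R^b\Gamma^bu^b_{s-1}-R\,\Gamma u_{s-1}.$$
Here $R$ is $V_{>s}$ or $V^a_{>s}$, and $\Gamma$ is $F_{s,a}$ or $\Lambda_{s,a}(1-Q_a)$. A superscript $b$ means that the steps are also modified at $b$. Split each expression as
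$$\underbrace{(R^b-R)\Gamma u_{s-1}}_{\rm I}+\underbrace{R^b\Gamma(u^b_{s-1}-u_{s-1})}_{\rm II}+\underbrace{R^b(\Gamma^b-\Gamma)u^b_{s-1}}_{\rm III}.$$
We bound the $\ell_2$ norm of each part over $(a,b)$. For now we omit additive errors of size $\mathrm{poly}(k,M,N)\,e^{-k/8}$.

Put $\kappa=k^{(\ell-1)/2}/\nu$. For $s\ge1$ and $v$ of degree at most $k\nu$, Lemma 6.1 and (5) give
$$\sum_a\|\Gamma v\|^2\lesssim\kappa^2\|v\|^2.$$
The same holds with $\Gamma^b$ in place of $\Gamma$, summing over $a\ne b$.

*Part I.* For fixed $a$, the vector $\Gamma u_{s-1}$ has type $(q/2+n+1,\,4e^{k/8})$, so it is tame. Apply (7) to the program $R$ with ports $b\ne a$. Part I is then
$$\lesssim k^{\ell/2}\Big(\sum_a\|\Gamma u_{s-1}\|^2\Big)^{1/2}.$$
For $s=0$ this is $\lesssim k^\ell\|u\|$, by Lemma 5.2. For $s\ge1$ it is $\lesssim k^{\ell/2}\kappa\|u\|$.

*Part II.* This vanishes for $s=0$. For $s\ge1$, sum first over $a$, and then apply (7) to the first $s-1$ steps. The result is $\lesssim\kappa k^{\ell/2}\|u\|$.

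*Part III.* This is nonzero only when $\Gamma=F_{s,a}$ with $s\ge1$. In that case
$$\Gamma^b-\Gamma=\mathbb 1_a[Q_a,\Lambda_{s,b}]=(\Gamma^b-\Gamma)P_{s,b}.$$
Summing over $a$ bounds Part III by a constant times
$$\kappa\Big(\sum_b\|P_{s,b}u^b_{s-1}\|^2\Big)^{1/2}\le\kappa\|u\|+\kappa\Big(\sum_b\|u^b_{s-1}-u_{s-1}\|^2\Big)^{1/2}\lesssim\kappa k^{\ell/2}\|u\|.$$

Finally, $n\kappa\lesssim k^{\ell/2}$, and the omitted errors add up to less than $1$ for large $C_0$. ∎

We now allow the incoming state to depend on $H$ arbitrarily. For each $H$, define positive operators on the input space of $V$:
$$Z_1=\sum_i(V^i-V)^\dagger(V^i-V),\qquad Z_2=\sum_{a\ne b}(\Delta_{ab}V)^\dagger(\Delta_{ab}V).$$

**Theorem 6.4.** *There is a constant $C=C(\ell)$ with the following property. For every program of length at most $3m$ with input dimension at most $2^S$, every modification, and $r\in\{1,2\}$,*
$$\mathbb E_H\big(\|Z_r\|_{\rm op}-Ck^{r\ell}\big)_+\le16M^{-2\ell}.$$

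*Proof.* Write $Z=Z_r$ and $p=(2\ell+2)S$. The operator $Z$ is a linear combination of programs of length at most $7m$. Its coefficients have total absolute value at most $16M^{2\ell}$.

For a basis vector $\xi$, the vector $u=Z^p\xi$ therefore has type $(7mp,(16M^{2\ell})^p)$. For large $C_0$, it has type $(q/2,e^{k/8})$. By (7) or Lemma 6.3,
$$\mathbb E_H\langle u,Zu\rangle\le B\|u\|^2+B$$
for some $B$ with $1\le B\lesssim k^{r\ell}$. Summing over $\xi$ gives
$$\mathbb E_H\operatorname{Tr}\big[Z^{2p}(Z-B)\big]\le2^SB.$$

The function $x^{2p}(x-B)$ is at least $-B^{2p+1}$ for $x\ge0$. It is at least $4^pB^{2p+1}$ for $x\ge2B$. Since $S\ge\log_2M$, we obtain
$$\Pr\big[\|Z\|_{\rm op}\ge2B\big]\le2^{S+1}4^{-p}\le M^{-4\ell}.$$
The claim follows because $\|Z\|_{\rm op}\le16M^{2\ell}$ always. ∎

Tensoring with the identity preserves operator norms. The theorem thus also applies to incoming states entangled with the environment.

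## 7 The time-space bound for the capacity

Fix a segment $U$. For $y\in[N_0]$ and $z\in[0,1]$, let $U_i(y,z)$ be the segment in which every query acts on the range of $P_i$ as $z\,w(y)$. This map does not depend on $G(i)$. Define
$$Y_i(y,y',z)=U_i(y',z)^\dagger\,U_i(y,z).$$

This product has at most $2m$ query factors. Let $Y_{<t}$ and $Y_{>t}$ be the products applied before and after the $t$-th one. Put
$$\alpha_i(y,y',z;\phi)=\sum_t|P_iY_{<t}\phi|^2.$$

We have $\partial_zY_i=\sum_tY_{>t}P_iw_tP_iY_{<t}$ with each $w_t$ unitary. Also $Y_i(y,y',z)^\dagger=Y_i(y',y,z)$. Bounding each term by $|P_iY_{>t}^\dagger\phi'|\,|P_iY_{<t}\phi|$ gives
$$2\,\big|\langle\phi',\partial_zY_i(y,y',z)\,\phi\rangle\big|\le\alpha_i(y,y',z;\phi)+\alpha_i(y',y,z;\phi').\tag{8}$$

**Lemma 7.1 (Absorption).** *Fix $G$, a number $z<1$, and values $y_i,y_i'$ for every tuple, all independent of $H$. Then*
$$\mathbb E_H\sup_{|\phi|=1}\sum_i\mathbb 1_i\,\alpha_i(y_i,y_i',z;\phi)\lesssim\frac{k^\ell}{1-z}.$$

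*Proof.* View $U^\dagger U$ as a program that runs the segment forward and then backward. Before each query, attach a fresh flag qubit in state $|0\rangle$. After the query, move the part with flag $1$ into a new direct summand, on which all later operations act as the identity. Call this program $V$. It has length at most $2m+1$, and it never populates the new summands.

Modify port $i$ to apply $w(y_i)$ in the forward half and $w(y_i')^\dagger$ in the backward half. In both halves, let it also rotate the flag to $z|0\rangle+\sqrt{1-z^2}\,|1\rangle$.

If $i$ is marked, the part of $V^i\phi$ with all flags $0$ follows the product $Y_i(y_i,y_i',z)$. The new summands receive total squared norm $(1-z^2)\alpha_i$. Therefore
$$\mathbb 1_i\,(1-z^2)\,\alpha_i\le|(V^i-V)\phi|^2 .$$
Apply Theorem 6.4 with $r=1$. ∎

**Proof of Theorem 1.3.** Consider segment $j$, and write $U=U_j$ and $\psi=\psi_{j-1}$. For a tuple $i$ and a value $y$, let $U'$ and $\psi'$ be these objects evaluated at $G^{i\to y}$. Put $g=G(i)$. Since $U$ and $U'$ are isometries,
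$$|U'\psi'-U\psi|^2-|\psi'-\psi|^2=2\operatorname{Re}\langle\psi',(I-U'^\dagger U)\psi\rangle.$$

We have $Y_i(g,g,1)=I$ and $Y_i(g,y,1)=U'^\dagger U$. At $z=0$ the two products coincide. Hence
$$I-U'^\dagger U=\int_0^1\big(\partial_zY_i(g,g,z)-\partial_zY_i(g,y,z)\big)\,dz.$$
By (8), the increase $\mathsf K(\psi_j)-\mathsf K(\psi_{j-1})$ is at most
$$\frac12\int_0^1\mathbb E\sum_i\mathbb 1_i\big[\alpha_i(g,g,z;\psi)+\alpha_i(g,y,z;\psi)+\alpha_i(g,g,z;\psi')+\alpha_i(y,g,z;\psi')\big]\,dz.$$

For each $i$, the map $(G,y)\mapsto(G^{i\to y},g)$ preserves the distribution. It turns the last two terms into $\alpha_i(y,y,z;\psi)$ and $\alpha_i(g,y,z;\psi)$. All four terms now involve the same vector $\psi(H,G)$ for every $i$. Lemma 7.1 therefore applies for each fixed $(G,y)$.

We also have $\alpha_i\le2m$. Consequently
$$\mathsf K(\psi_j)-\mathsf K(\psi_{j-1})\lesssim\int_0^1\min\Big\{\frac{k^\ell}{1-z},\ mM^\ell\Big\}\,dz\lesssim k^\ell\lambda .$$
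Since $\mathsf K(\psi_0)=0$, this gives
$$\mathsf K(\psi_j)\lesssim j\,k^\ell\lambda.\tag{9}$$

This proves the theorem for $T\ge m$. For $T<m$, apply (6) to the whole algorithm, with the modification that writes $y$ at a tuple. The capacity is then $\lesssim T^{\ell+1}/N\lesssim T/\nu$. ∎

## 8 The time-space bound for $\ell$-Nested Collision Finding

### 8.1 The classical bound

**Proof of Theorem 1.5.** Fix the algorithm's coins. Let it query $G$ on its two outputs. Let it also query $H$ on the points of every tuple that it sends to $G$. The extra answers are ignored.

Let $K$ be the number of distinct marked tuples sent to $G$. For fixed $H$, new answers from $G$ are independent and uniform. For every $K_0>0$, the success probability is therefore at most $\mathbb EK/K_0+K_0^2/N_0$. Constant success forces $\mathbb EK=\Omega(\sqrt{N_0})$.

It remains to show
$$\mathbb EK\lesssim h^{\ell-1}T/N^{1/\ell},\qquad\text{where }h=C_0S.\tag{10}$$

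Suppose first that $T\le hN^{1/\ell}$. Each $\ell$-subset of the first $r$ distinct answers from $H$ sums to $\sigma$ with probability $1/N$. So $\mathbb EK\lesssim T^\ell/N$, which implies (10).

Otherwise, cut the computation into $O(T/(hN^{1/\ell}))$ segments, each with at most $hN^{1/\ell}/4$ queries to $H$. Fix $G$ and the memory at the start of a segment. Let $D$ be the table of answers from $H$ seen within that segment. Stop as soon as some $n_j^D(s)$ exceeds $h^j$.

Until then, each increment of $\varphi=n_j^D(s)/h^{j-1}$ lies in $[0,1]$. Its conditional mean is at most $N^{(j-1)/\ell-1}\le N^{-1/\ell}$. Using $e^x\le1+2x$ on $[0,1]$, we get $\mathbb E\,e^\varphi\le e^{h/2}$. Thus we stop with probability at most $\ell Ne^{-h/2}$.

A union bound over the $2^S$ initial memories leaves probability at most $M^{-\ell}$. Each segment therefore contributes at most $h^\ell+1$ to $\mathbb EK$. This proves (10). ∎

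**Proof of Theorem 1.6.** Pollard's rho method finds a collision in a uniformly random function $[n]\to[n]$ with constant probability. It uses $O(\sqrt n)$ evaluations and $O(\log n)$ bits [vOW99].

Take a pool of $2N$ points in $[M]$. Use the values of $H$ on the second half to give each point $x$ of the first half an independent, nearly unbiased sign. Put $f(x)=H(x)$ if the sign is positive, and $f(x)=\sigma-H(x)$ otherwise. Then $f$ is uniform and independent of the signs. With constant probability, the rho method finds a collision of $f$ with opposite signs. Such a collision is a marked pair.

Give each seed $z\in[N_0]$ its own $O(\log N_0)$ disjoint pools. Let $\pi(z)$ be the first marked pair found in them, or a default pair from them if none is found. With probability at least $1/2$, every $\pi(z)$ is marked.

The pairs $\pi(z)$ are distinct. For every fixed $H$, the function $z\mapsto G(\pi(z))$ is therefore uniformly random. Run the rho method on it, recomputing $\pi(z)$ at each evaluation, and output the two colliding pairs. ∎

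### 8.2 The quantum bound

**Proof of Theorem 1.1.** Let $y\in[N_0]$ be uniform. In this proof, superscripts $a$ and $b$ mean that $G$ is set to $y$ at those tuples. On marked tuples this is a modification in the sense of Section 4. Put
$$\Delta_{ab}\psi=\psi^{ab}-\psi^a-\psi^b+\psi,\qquad\Phi(\psi)=\mathbb E_{H,G,y}\sum_{a\ne b}\mathbb 1_a\mathbb 1_b\,|\Delta_{ab}\psi|^2 .$$

*Success forces progress.* Let $\varepsilon$ be the success probability, and let $\Pi_{ab}$ project onto the output $(a,b)$. Conditioning on $G(a)=G(b)$ gives
$$N_0\,\varepsilon=\mathbb E\sum_{a\ne b}\mathbb 1_a\mathbb 1_b\,|\Pi_{ab}\psi_L^{ab}|^2 .$$
Write $\psi_L^{ab}=\Delta_{ab}\psi_L+\psi_L^a+\psi_L^b-\psi_L$. Each of the last three vectors is the final state on a uniform oracle. Each contributes at most $1$ to the corresponding norm. Hence
$$\sqrt{N_0\,\varepsilon}\le\sqrt{\Phi(\psi_L)}+3.\tag{11}$$

*Progress in one segment.* For $U=U_j$ and $\psi=\psi_{j-1}$, direct expansion gives
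$$\Delta_{ab}(U\psi)=U^{ab}\Delta_{ab}\psi+(U^{ab}-U^a)(\psi^a-\psi)+(U^{ab}-U^b)(\psi^b-\psi)+(\Delta_{ab}U)\psi .$$
We bound each term in the norm that defines $\Phi$.

- The first term has squared norm $\Phi(\psi)$, because $U^{ab}$ is an isometry.
- For the second term, fix $(G,y,a)$. Apply Theorem 6.4 with $r=1$ to the segment run on $G^{a\to y}$. The sum over $b$ is at most $\|Z_1\|_{\rm op}\,|\psi^a-\psi|^2$. Since $|\psi^a-\psi|^2\le4$, the squared norm is at most $2Ck^\ell\,\mathsf K(\psi)+64$.
- The third term obeys the same bound, by symmetry.
- The fourth term has squared norm $\lesssim k^{2\ell}$, by Theorem 6.4 with $r=2$.

Together with (9), these bounds give
$$\sqrt{\Phi(\psi_j)}-\sqrt{\Phi(\psi_{j-1})}\lesssim k^\ell\sqrt{L\lambda}.$$
Since $\Phi(\psi_0)=0$, we get $\Phi(\psi_L)\lesssim L^3k^{2\ell}\lambda$. By (11),
$$\varepsilon\lesssim\frac{k^{2\ell}\lambda\,(1+T/\nu)^3}{N_0},$$
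which is the first assertion.

*Constant success.* Append to the algorithm a step whose port $i$ projects onto the first output being $i$. Let its block be the identity, and let its modified block be zero. Leave all other steps unmodified. The left side of (6) is then the probability that the first output is marked. So $\varepsilon\lesssim T^{\ell+1}/N$.

For constant $\varepsilon$, this gives $T=\Omega(\nu)$, and hence $1+T/\nu=O(T/\nu)$. The first assertion now yields
$$S^{2\ell/3}\,T=\Omega\Big(\lambda^{-(2\ell+1)/3}\,N^{1/(\ell+1)}N_0^{1/3}\Big).\qquad∎$$
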